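\documentclass[reqno]{amsart}

\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\E}{\mathbf E}
\newcommand{\FF}{\mathbf F}
\newcommand{\Cent}{\mathrm C}
\newcommand{\Norm}{\mathrm N}
\newcommand{\Zen}{\mathrm Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Derangements in non-Frobenius groups of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a transitive permutation group of any degree $n\ge 3$, other than a primitive Frobenius group, has proportion of derangements at least $(n^{1/2}+1)/(2n)$, and we determine the cases of equality. Garzoni obtained this bound for sufficiently large $n$ from the Classification of Finite Simple Groups. Our proof of the bound uses only counting and linear algebra, and it settles the amended Guralnick--Tiep conjecture in every degree. We also prove, in every degree, the bound conjectured by Bailey--Cameron--Giudici--Royle for the index of the subgroup generated by the derangements.
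\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a transitive permutation group on a finite set $\Omega$ of size $n\ge 2$. A \textit{derangement} is an element of $G$ that moves every point, and we write $\delta(G)$ for the proportion of derangements in $G$.

When $G$ is the monodromy group of a covering of varieties over a finite field, $\delta(G)$ measures how many rational points are missed by the covering. This is one reason to look for lower bounds. We refer to the survey \cite{harper} for others.

Jordan proved that $\delta(G)>0$, and Cameron--Cohen \cite{CC} gave an elementary proof that $\delta(G)\ge (r-1)/n$, where $r$ is the rank of $G$. Equality holds when $G$ is \textit{Frobenius}, that is, when $G$ is not regular and all its two-point stabilizers are trivial. Guralnick--Wan \cite{GW} showed that $\delta(G)>2/n$, except for Frobenius groups of order $n(n-1)$ or $n(n-1)/2$ and a few groups of small degree. Their argument depends on the Classification of Finite Simple Groups (CFSG). See also \cite{BS} for a bound in terms of the smallest nontrivial subdegree.

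Guralnick--Tiep \cite[p.~272]{GT} conjectured the much stronger bound $\delta(G)\ge n^{-1/2}$ for primitive affine groups that are not Frobenius. Garzoni \cite{garzoni} observed that $n^{-1/2}$ has to be replaced by
\begin{equation}
g(n):=\frac{n^{1/2}+1}{2n}.
\end{equation}
He proved that $\delta(G)\ge g(n)$ for all transitive groups other than primitive Frobenius groups, provided $n$ exceeds an unspecified constant. His proof uses CFSG, both through the solution of the Boston--Shalev conjecture and through the representation theory of quasisimple groups. This appears to be the best result available; see \cite[Section~2.6]{harper}.

In this paper we remove the assumption on the degree and the dependence on CFSG, and we identify the extremal groups.

\begin{theorem}
\label{t:main}
Let $G$ be a finite transitive permutation group of degree $n\ge 3$. Then one of the following holds:
\begin{enumerate}
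\item $G$ is a primitive Frobenius group.
\item $G$ is a $2$-transitive affine group of order $2n(n-1)$, and $\delta(G)=g(n)$.
\item $\delta(G)>g(n)$.
\end{enumerate}
Moreover, every $2$-transitive affine group of order $2n(n-1)$ has $\delta(G)=g(n)$.
\end{theorem}

Case (2) occurs whenever $n$ is the square of a prime power. An example, given in \cite{garzoni}, is the extension of $\mathrm{AGL}_1(n)$ by the field automorphism of order $2$.

It follows from Theorem~\ref{t:main} that if $a\ge 2$ is an integer, $n>(2a-1)^2$ and $\delta(G)\le a/n$, then $G$ is a primitive Frobenius group. For $a=2$ this is the theorem of Guralnick--Wan for $n\ge 10$. As far as I know, even this case had not been proved without CFSG.

Let $D(G)$ denote the subgroup generated by the derangements of $G$. Bailey--Cameron--Giudici--Royle \cite{BCGR} proved that $|G:D(G)|\le n^{1/2}-1$ unless $G$ is primitive affine, and conjectured the same bound for primitive affine groups that are not Frobenius. This was confirmed for large $n$ in \cite[Corollary~1.2]{garzoni}. We prove it in general.

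\begin{theorem}
\label{t:subgroup}
Let $G$ be a finite transitive permutation group of degree $n\ge 4$. If $G$ is not a primitive Frobenius group, then $|G:D(G)|\le n^{1/2}-1$.
\end{theorem}

The arithmetic application \cite[Corollary~1.3]{garzoni} now also holds in all degrees $n\ge 3$.

\begin{corollary}
\label{t:arithmetic}
Let $X$ and $Y$ be normal integral quasi-projective varieties of dimension $d$ over $\FF_\ell$, and let $\rho\colon X\to Y$ be a separable morphism of degree $n\ge 3$ with geometrically integral Galois closure. If the monodromy group of $\rho$ is not a primitive Frobenius group, then for $j\ge 1$
\[
|\rho(X(\FF_{\ell^j}))|\le (1-g(n))\,\ell^{jd}+O_\rho(\ell^{j(d-1/2)}).
\]
\end{corollary}

\subsection{About the proof}
The proof of Theorem~\ref{t:main} treats primitive and imprimitive groups together. Assume that some two-point stabilizer is nontrivial, and let $f$ be the largest number of points fixed by a nontrivial element. An easy count gives $\delta(G)>1/(2f)$, so the difficulty lies with groups for which $f>n^{1/2}$.

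The main point is that a single nontrivial element $x$ with many fixed points forces many derangements. Let $\alpha$ be a point moved by $x$. If $h\in G_\alpha$ shares a fixed point with $x$, then $h$ has at least two fixed points. If it shares several, then the element $hx$ of the coset $G_\alpha x$ fixes all of them. In either case we find surplus fixed points, and these must be balanced by derangements. For $2$-transitive groups this gives
\[
\delta(G)\ge \frac{f+2}{3n}.
\]
In higher rank the argument loses the ratio between the largest and the smallest nontrivial subdegree (Proposition~\ref{p:fixity}). We show by a spectral argument that this ratio is less than $16/5$ if $\delta(G)\le g(n)$ (Proposition~\ref{p:subdegrees}).

Both steps were suggested by the observation that a fixed point of $x$ cannot \textit{distinguish} $\alpha$ from $\alpha^x$, in the sense of Babai \cite{babai}. The entries of the matrix $T$ in Section~\ref{sec:subdegrees} are weighted forms of the indistinguishing numbers used by Muzychuk--Ponomarenko \cite{MP}. The only nonelementary input is a theorem of Ito \cite{ito}, which is needed only to see that the groups in Theorem~\ref{t:main}(2) are affine.

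Theorem~\ref{t:subgroup} needs a separate argument. For $H\le \GL(V)$, let $A(H)$ be the subgroup generated by the elements of $H$ with eigenvalue $1$. The following statement was also conjectured in \cite[Section~3]{BCGR}.

\begin{theorem}
\label{t:linear}
Let $V$ be a finite vector space and let $H\le \GL(V)$. If $H$ is not semiregular on $V\sm\{0\}$, then $|H:A(H)|\le |V|^{1/2}-1$.
\end{theorem}

A Frattini argument reduces this to a question about groups of prime power order, and again CFSG is not needed. For primitive non-affine groups, however, Theorem~\ref{t:subgroup} is quoted from \cite{BCGR}, where CFSG is used.

\subsection*{Notation}
Groups act on the right. For a function $\psi$ on $G$, we write $\E[\psi]$ for its average over $G$, and $\E_C[\psi]$ for its average over a nonempty subset $C$. In Sections~\ref{sec:prelim}--\ref{sec:subdegrees}, $G$ is transitive on $\Omega$ of degree $n\ge 3$, and we put $\delta:=\delta(G)$ and $q:=n^{1/2}$. The number $q$ need not be an integer.

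\section{Preliminaries on orbitals and cosets}
\label{sec:prelim}

Let $\Gamma_1,\ldots,\Gamma_s$ be the orbits of $G$ on ordered pairs of distinct points. Let $d_i:=|\Gamma_i|/n$ be the corresponding subdegrees, numbered so that $d_1\le\cdots\le d_s$. Then $\sum_i d_i=n-1$. The stabilizer of a pair in $\Gamma_i$ has order $k_i:=|G_\alpha|/d_i$, where $\alpha\in\Omega$. Put
\[
k:=k_1=\max_i k_i,\qquad R:=\frac{d_s}{d_1},\qquad s':=\sum_{i=1}^s\Big(1-\frac1{k_i}\Big)=s-\frac{n(n-1)}{|G|}.
\]
For $y\in G$, let $\Fix(y)$ be the set of fixed points of $y$, and put
\[
\pi(y):=|\Fix(y)|,\qquad \phi(y):=\max\{\pi(y)-1,0\},\qquad f:=\max_{y\ne 1}\pi(y).
\]

By the orbit-counting lemma, an element of $G$ fixes on average one point of $\Omega$ and one pair in each $\Gamma_i$. In particular $\E[\pi\phi]=\E[\pi(\pi-1)]=s$. Since $\phi-(\pi-1)$ is the indicator function of the set of derangements, we have $\E[\phi]=\delta$. We will work with the excess over the Cameron--Cohen bound, namely
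\begin{equation}
\label{eq:eps}
\eps:=n\delta-s=\E[\phi\cdot(n-\pi)]\ge 0 .
\end{equation}
Note that $\delta\le g(n)$ if and only if $s+\eps\le (q+1)/2$. We also recall that
\begin{equation}
\label{eq:reciprocity}
\E_{G_\alpha}[\psi]=\E[\pi\psi]\qquad\text{for every class function $\psi$ of $G$.}
\end{equation}

For $(\alpha,\beta)\in\Gamma_i$, consider the coset $C_{\alpha\beta}:=\{y\in G\mid \alpha^y=\beta\}$. Let $e_i:=\E_{C_{\alpha\beta}}[\phi]$, and let $\delta_i$ be the proportion of derangements in $C_{\alpha\beta}$. Different pairs in $\Gamma_i$ give conjugate cosets, so these numbers depend only on $i$.

\begin{lemma}
\label{l:cosets}
We have $\sum_i d_ie_i=\eps$ and $\sum_i d_i\delta_i=n\delta$. In particular, $e_i\le \eps/d_1$ for every $i$.
\end{lemma}

\begin{proof}
Split $G$ into the $n$ right cosets of $G_\alpha$. This gives $n\delta=n\E[\phi]=\E_{G_\alpha}[\phi]+\sum_i d_ie_i$, and $\E_{G_\alpha}[\phi]=s$ by \eqref{eq:reciprocity}. The second identity follows in the same way, as $G_\alpha$ contains no derangement.
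\end{proof}

\begin{lemma}
\label{l:easy}
Assume $k\ge 2$, so that $2\le f<n$. Then the following hold:
\begin{itemize}
\item[(i)] $f-1\le k\eps$.
\item[(ii)] $\eps\ge s'(n/f-1)$, with equality if $\pi(y)\in\{0,1,f\}$ for all $y\neq 1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A nontrivial element with $f$ fixed points lies in some $C_{\alpha\beta}$, say with $(\alpha,\beta)\in\Gamma_i$. Hence $(f-1)/|G_\alpha|\le e_i\le\eps/d_1$.

(ii) For $y\ne1$ we have $\phi(y)(n-\pi(y))\ge \pi(y)(\pi(y)-1)(n/f-1)$, with equality if $\pi(y)\in\{0,1,f\}$. Now use \eqref{eq:eps} and the identity $\sum_{y\ne1}\pi(y)(\pi(y)-1)=s'|G|$.
\end{proof}

\section{Proof of Theorem~\ref{t:main} modulo two propositions}
\label{sec:main}

We deduce Theorem~\ref{t:main} from the next two results, which are proved in Sections~\ref{sec:fixity} and~\ref{sec:subdegrees}.

\begin{proposition}
\label{p:fixity}
Assume $k\ge 2$. Then the following hold:
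\begin{itemize}
\item[(i)] $f\le s+(R+2)\eps$.
\item[(ii)] If $s=1$, then $\dfrac{2\eps}{f-1}+\dfrac{\eps}{n-f}\ge 1$.
\end{itemize}
\end{proposition}

\begin{proposition}
\label{p:subdegrees}
Assume $s\ge 2$ and $\delta\le g(n)$. Then the following hold:
\begin{itemize}
\item[(i)] $R<16/5$.
\item[(ii)] If $k\ge 3$, then $k_2\ge 2$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Propositions~\ref{p:fixity} and~\ref{p:subdegrees}]
Suppose that $\delta\le g(n)$, that is,
\begin{equation}
\label{eq:hyp}
s+\eps\le \frac{q+1}{2}.
\end{equation}
We must show that (1) or (2) holds.

\smallskip
\textbf{Case 1:} $k=1$. Then $|G_\alpha|=(n-1)/s\ge 2(q-1)>1$, so $G$ is Frobenius. Suppose that $\alpha$ lies in a block of size $b$ with $1<b<n$. As $G_\alpha$ is semiregular on $\Omega\sm\{\alpha\}$, its order divides $b-1$ and $n-1$, and hence also $n/b-1$. This gives $|G_\alpha|\le q-1$, a contradiction. So (1) holds.

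\smallskip
\textbf{Case 2:} $k=2$. Then $s'\ge 1/2$, and Lemma~\ref{l:easy} gives
\[
2\eps\ge \max\{f,n/f\}-1\ge q-1.
\]
Comparing with \eqref{eq:hyp}, we get $s=1$, $f=q$ and $\delta=g(n)$. Thus $G$ is $2$-transitive of order $2n(n-1)$, and $n$ is a square. Ito \cite{ito} proved that a $2$-transitive group of degree $n$ and order $2n(n-1)$ has a regular normal subgroup, unless it is $\mathrm{PSL}_2(5)$ with $n=6$ or $\mathrm{P\Gamma L}_2(8)$ with $n=28$. Hence $G$ is affine, and (2) holds.

\smallskip
\textbf{Case 3:} $k\ge 3$ and $s=1$. Note that $n\ge5$, since $k\le (n-2)!$. Put $t:=(q-1)/2$ and $u:=f-1$, so that $n-1=4t^2+4t$ and $\eps\le t$. Proposition~\ref{p:fixity}(i) gives $u\le 3t$. As $s'\ge 2/3$, Lemma~\ref{l:easy}(ii) gives $n-1-u\le \frac32t(u+1)$, that is, $u\ge t(8t+5)/(3t+2)$. Therefore
\[
5t/2\le u\le 3t.
\]
Consider the function $\theta(w):=2t/w+t/(n-1-w)$, which is convex for $0<w<n-1$. Proposition~\ref{p:fixity}(ii) gives $\theta(u)\ge1$. On the other hand,
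\[
\theta(5t/2)=\frac45+\frac{2}{8t+3},\qquad \theta(3t)=\frac23+\frac1{4t+1}.
\]
If $n\ge 8$, then $t>7/8$ and both values are less than $1$, a contradiction. For $n=5,6,7$, the interval $[5t/2,3t]$ is contained in $[1.5,1.9]$, $[1.8,2.2]$ and $[2.05,2.5]$, respectively. Since $u$ is an integer, this leaves only $n=6$ and $u=2$. But then $\theta(u)=2(\sqrt6-1)/3<1$, again a contradiction.

\smallskip
\textbf{Case 4:} $k\ge3$ and $s\ge2$. Now \eqref{eq:hyp} gives $\eps\le (q-3)/2$ and $s+2\eps\le q-1$. By Proposition~\ref{p:subdegrees}(ii) we have $s'\ge c$, where $c:=3/2-1/k$. As $\eps+c\le q/2$, Lemma~\ref{l:easy}(ii) yields
\begin{equation}
\label{eq:flower}
f\ge \frac{cn}{\eps+c}\ge \Big(3-\frac2k\Big)q .
\end{equation}
In particular $f\ge 7q/3$. Lemma~\ref{l:easy}(i) gives $f\le 1+k(q-3)/2<kq/2$, so $k\ge5$. Then \eqref{eq:flower} improves to $f\ge 13q/5$. However, by Propositions~\ref{p:fixity}(i) and~\ref{p:subdegrees}(i),
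\[
f\le (s+2\eps)+R\eps<q+\frac{16}{5}\cdot\frac q2=\frac{13q}5,
\]
a contradiction.

\smallskip
It remains to prove the last assertion of the theorem. Let $G$ be affine and $2$-transitive of order $2n(n-1)$, so that $s=1$, $k=2$ and $n$ is a prime power. The nontrivial elements with at least two fixed points form a single conjugacy class of involutions, so $2\eps=n/f-1$ by Lemma~\ref{l:easy}(ii). Let $j$ be the number of these involutions in $C_{\alpha\beta}$, where $\alpha\neq\beta$. Each of them interchanges $\alpha$ and $\beta$, so $j\le k=2$. By Lemma~\ref{l:cosets}, $\eps=(n-1)e_1=j(f-1)/2$. Since $\eps>0$, we get $n=f^2$ or $n=f(2f-1)$. The latter is not a prime power. Hence $f=q$ and $n\delta=1+\eps=(q+1)/2$.
\end{proof}

\section{Elements with many fixed points}
\label{sec:fixity}

In this section we prove Proposition~\ref{p:fixity}. Fix $1\neq x\in G$ with $\pi(x)=f$, and put $F:=\Fix(x)$. For $y\in G$, let $\xi(y):=|F\cap\Fix(y)|$. For $\alpha\in\Omega\sm F$, let $p_\alpha$ be the proportion of elements $h\in G_\alpha$ with $\xi(h)\ge1$.

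\begin{lemma}
\label{l:key}
For every $\alpha\in\Omega\sm F$ we have $f/d_s\le p_\alpha+\eps/d_1$.
\end{lemma}

\begin{proof}
The proportion of elements of $G_\alpha$ fixing a given $\gamma\in F$ is $1/|\gamma^{G_\alpha}|\ge 1/d_s$. Hence $\E_{G_\alpha}[\xi]\ge f/d_s$.

For $h\in G_\alpha$, the element $hx$ fixes every point of $F\cap\Fix(h)$, so $\xi(h)\le 1+\phi(hx)$. We use this bound when $\xi(h)\ge 1$, and the bound $\xi(h)\le\phi(hx)$ when $\xi(h)=0$. Averaging over $h$ gives
\[
\E_{G_\alpha}[\xi]\le p_\alpha+\E_{G_\alpha x}[\phi].
\]
Finally, $G_\alpha x=C_{\alpha\beta}$ with $\beta=\alpha^x\ne\alpha$, so the last term is at most $\eps/d_1$ by Lemma~\ref{l:cosets}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fixity}]
(i) Choose $\alpha\in\Omega\sm F$. The elements counted by $p_\alpha$ have at least two fixed points, so by \eqref{eq:reciprocity}
\[
p_\alpha\le \frac1{|G|}\sum_{y:\,\pi(y)\ge2}\pi(y).
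\]
On elements with $\pi\ge2$ we have $\pi\le2\phi$, and therefore
\[
(n-1)\pi=\pi(n-\pi)+\pi(\pi-1)\le 2\phi\cdot(n-\pi)+\pi(\pi-1).
\]
Hence $d_sp_\alpha\le (n-1)p_\alpha\le 2\eps+s$. Now multiply the inequality of Lemma~\ref{l:key} by $d_s$.

(ii) Here $G$ is $2$-transitive, so $\E[\xi(\xi-1)]=f(f-1)/(n(n-1))$. The function $\phi-\xi(\xi-1)/f$ is nonnegative where $\xi=0$. Where $\xi\ge1$ it is at least $\phi-(\xi-1)=\pi-\xi$, because $\xi\le f$. Counting the pairs $(\alpha,y)$ with $\alpha\in\Fix(y)\sm F$ and $\xi(y)\ge1$, we get
\[
\sum_{\alpha\notin F}p_\alpha=\frac n{|G|}\sum_{y:\,\xi(y)\ge1}\big(\pi(y)-\xi(y)\big)\le n\delta-\frac{f-1}{n-1}=\eps+\frac{n-f}{n-1}.
\]
Sum the inequality of Lemma~\ref{l:key} over all $\alpha\notin F$, and multiply by $d_1=d_s=n-1$. This gives
\[
f(n-f)\le (n-1)\eps+(n-f)+(n-f)\eps,
\]
that is, $(f-1)(n-f)\le 2(n-f)\eps+(f-1)\eps$, as required.
\end{proof}

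\section{Subdegrees}
\label{sec:subdegrees}

In this section we prove Proposition~\ref{p:subdegrees}. Put $z_i:=(n-1)/d_i$, so that $z_1\ge\cdots\ge z_s$ and $\sum_i1/z_i=1$. We measure how far the subdegrees are from being equal by
\begin{equation}
\label{eq:nu}
\nu:=\sum_{i=1}^s\frac{(z_i-s)^2}{z_i}=\sum_{i=1}^s(z_i-s).
\end{equation}

Let $A_i$ be the real $\Omega\times\Omega$ matrix whose $(\alpha,\beta)$ entry is $1$ if $(\alpha,\beta)\in\Gamma_i$, and $0$ otherwise. All its row and column sums equal $d_i$. Let $U\le\mathbf R^\Omega$ be the space of column vectors with coordinate sum zero, with the Euclidean norm. Define
\[
T:=\sum_{i=1}^s\frac{A_i^\top A_i}{d_i},\qquad \tau:=\max\{v^\top Tv\mid v\in U,\ \|v\|=1\}.
\]
Since $v^\top Tv=\sum_i\|A_iv\|^2/d_i$, the Cauchy--Schwarz inequality shows that for all $v\in U$ and all real numbers $c_i$,
\begin{equation}
\label{eq:CS}
v^\top\Big(\sum_ic_iA_i\Big)v\le \|v\|\sum_i|c_i|\,\|A_iv\|\le\Big(\tau\sum_id_ic_i^2\Big)^{1/2}\|v\|^2.
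\end{equation}
We first bound $\nu$ in terms of $\tau$, and then we bound $\tau$.

\begin{lemma}
\label{l:nu}
$\nu^{1/2}\le (\eps/q)\,\tau^{1/2}+\delta z_1^{1/2}$.
\end{lemma}

\begin{proof}
Let $B:=\sum_i(z_i-s)A_i$. For $y\in G$, let $w_y$ be the characteristic vector of $\Fix(y)$, and put $b(y):=w_y^\top Bw_y$. The number $w_y^\top A_iw_y$ counts the pairs in $\Gamma_i$ fixed by $y$, so its average is $1$. Hence $\E[b]=\nu$ by \eqref{eq:nu}.

The row and column sums of $B$ equal $\sum_id_i(z_i-s)=0$. So $b(y)$ is unchanged if $w_y$ is replaced by its orthogonal projection to $U$, which has squared norm $\pi(y)(n-\pi(y))/n$. As $\sum_id_i(z_i-s)^2=(n-1)\nu\le n\nu$, inequality \eqref{eq:CS} gives
\[
b\le (\nu\tau/n)^{1/2}\,\pi(n-\pi).
\]
Next, $B$ has zero diagonal, and its other entries satisfy $z_i-s\le(\nu z_i)^{1/2}\le(\nu z_1)^{1/2}$. Hence also
\[
b\le(\nu z_1)^{1/2}\,\pi(\pi-1).
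\]
Where $\pi\ge1$, add these two inequalities with weights $1-1/\pi$ and $1/\pi$. The result is
\[
b\le(\nu\tau/n)^{1/2}\,\phi\cdot(n-\pi)+(\nu z_1)^{1/2}\,\phi,
\]
which also holds where $\pi=0$. Averaging over $G$, we get $\nu\le(\nu\tau/n)^{1/2}\eps+(\nu z_1)^{1/2}\delta$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{l:tau}
$\tau\le s-1+\big(\tau(\eps^2+n^2\delta^2)/d_1\big)^{1/2}$.
\end{lemma}

\begin{proof}
The diagonal entries of $T$ equal $s$. Let $(\alpha,\beta)\in\Gamma_j$ and $\gamma\in\Omega$. If $(\gamma,\alpha)$ and $(\gamma,\beta)$ lie in the same orbit $\Gamma_i$, then the proportion of elements of $C_{\alpha\beta}$ fixing $\gamma$ is $k_i/|G_\alpha|=1/d_i$. Otherwise this proportion is $0$. Summing over $\gamma$, we find that the $(\alpha,\beta)$ entry of $T$ is $\E_{C_{\alpha\beta}}[\pi]=1+e_j-\delta_j$. Thus, with $J$ the all-ones matrix,
\[
T=J+(s-1)I+\sum_j(e_j-\delta_j)A_j .
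\]
The numbers $e_j$ and $\delta_j$ are nonnegative, so Lemma~\ref{l:cosets} gives
\[
\sum_jd_j(e_j-\delta_j)^2\le\frac1{d_1}\sum_j\big((d_je_j)^2+(d_j\delta_j)^2\big)\le\frac{\eps^2+n^2\delta^2}{d_1}.
\]
Since $J$ vanishes on $U$, the lemma follows from \eqref{eq:CS}.
\end{proof}

\begin{lemma}
\label{l:variance}
If $s\ge2$ and $\delta\le g(n)$, then $3\nu<\max\{2s,z_1\}$.
\end{lemma}

\begin{proof}
Put $M:=\max\{2s,z_1\}$. We have $n\delta\le(q+1)/2$ and $0\le\eps\le(q-3)/2$. In particular $q\ge3$, and
\[
\eps^2+n^2\delta^2\le\frac{q^2-2q+5}2\le\frac{n-1}2,\qquad \frac\eps q+\delta\le\frac{q^2-2q+1}{2q^2}<\frac12 .
\]
By Lemma~\ref{l:tau} and the AM--GM inequality,
\[
\tau\le s-1+\Big(\frac{\tau z_1}2\Big)^{1/2}\le s-1+\frac\tau4+\frac{z_1}2 .
\]
Hence $3\tau/4<s+z_1/2\le M$. Now Lemma~\ref{l:nu} gives $\nu\le\max\{\tau,z_1\}/4<M/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:subdegrees}]
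(i) Suppose $R=z_1/z_s\ge16/5$. Let $\nu_0\le\nu$ be the sum of the terms $i=1$ and $i=s$ in the first sum in \eqref{eq:nu}. Since $R^{1/2}+R^{-1/2}\ge 21/\sqrt{80}>7/3$, the AM--GM inequality gives
\[
\nu_0=(z_1+z_s)\Big(1+\frac{s^2}{z_1z_s}\Big)-4s\ge 2s\big(R^{1/2}+R^{-1/2}-2\big)>\frac{2s}3 .
\]
Since $R\ge 3$, the Cauchy--Schwarz inequality gives
\[
\nu_0\ge\frac{(z_1-z_s)^2}{z_1+z_s}=\frac{(R-1)^2}{R(R+1)}\,z_1\ge\frac{z_1}3 .
\]
Together these contradict Lemma~\ref{l:variance}.

(ii) Suppose $k\ge3$ and $k_2=1$. Then $d_i=kd_1$ for all $i\ge2$. So $z_1=1+(s-1)k$, and $z_i=z_1/k$ for $i\ge2$. By \eqref{eq:nu},
\[
3\nu=3(s-1)\frac{(k-1)^2}{k}\ge(s-1)(k+1)\ge\max\{2s,z_1\},
\]
which again contradicts Lemma~\ref{l:variance}.
\end{proof}

\section{Linear groups}
\label{sec:linear}

In this section we prove Theorem~\ref{t:linear}. Let $V$ be a finite vector space of order $n$, regarded as a space over its prime field $\FF_p$.

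\subsection{Normal subgroups of prime power order}
We will use a theorem of Hobby \cite{hobby}: if $Q$ is a group of prime power order and its Frattini subgroup $\Phi(Q)$ has cyclic center, then $\Phi(Q)$ is cyclic. The next lemma is standard in the theory of primitive linear groups, and we include a proof.

\begin{lemma}
\label{l:symplectic}
Let $H\le\GL(V)$ be irreducible and primitive, let $r$ be a prime, and let $Q$ be a normal $r$-subgroup of $H$. If $1\ne y\in Q$ has eigenvalue $1$, then $r\neq p$, $y$ has order $r$, $y\notin\Zen(Q)$, and $|\Cent_V(y)|=n^{1/r}$.
\end{lemma}

\begin{proof}
Irreducibility gives $\Cent_V(Q)=0$, so $r\ne p$. By Clifford's theorem and Schur's lemma, every abelian normal subgroup of $H$ is cyclic and semiregular on $V\sm\{0\}$. This applies to $\Zen(Q)$ and $\Zen(\Phi(Q))$, and then by Hobby's theorem to $\Phi(Q)$. Hence $y\notin\Zen(Q)$. Moreover $y^r=1$, because $y^r$ lies in $\Phi(Q)$ and has eigenvalue $1$.

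Let $C:=\Cent_Q(y)<Q$, and choose $w\in\Norm_Q(C)\sm C$. Then $y$ and $y^w$ are distinct elements of order $r$ in $\Zen(C)$, so $z:=y^{-1}y^w$ has order $r$. As $z$ lies in the cyclic group $\Phi(Q)$, the subgroup $\gen z$ is normal in $Q$, hence central, and $\Cent_V(z)=0$. In particular $y^{w^i}=yz^i$ for all $i$, and $\gen{y,z}$ is elementary abelian of order $r^2$.

The kernel of $\gen{y,z}$ on an irreducible submodule of $V$ is nontrivial and does not contain $z$. So it equals $\gen{yz^i}$ for a unique $0\le i<r$. By Maschke's theorem, $V=\bigoplus_{i=0}^{r-1}\Cent_V(yz^i)$. The summands have the same size, since the elements $yz^i$ are conjugate.
\end{proof}

\begin{lemma}
\label{l:few_orbits}
Let $H\le\GL(V)$ be irreducible, and let $Q$ be a normal $r$-subgroup of $H$ that is not semiregular on $V\sm\{0\}$. Then $Q$ has at most $n^{1/2}-1$ orbits on some nonempty $H$-invariant subset $X$ of $V\sm\{0\}$.
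\end{lemma}

\begin{proof}
Assume first that $H$ permutes transitively the summands of a decomposition $V=V_1\oplus\cdots\oplus V_t$ with $t\ge2$, and take $X:=\bigcup_iV_i\sm\{0\}$. As $\Cent_V(Q)=0$, the number of $Q$-orbits on $X$ is at most $t(n^{1/t}-1)/2$. This is at most $n^{1/2}-1$ by Bernoulli's inequality.

Assume now that $H$ is primitive. Let $S\ne\varnothing$ be the set of nontrivial elements of $Q$ with eigenvalue $1$. Let $b\ge r$ be the largest order of a stabilizer $Q_v$ with $v\neq0$, and take $X:=\{v\ne0\mid |Q_v|=b\}$. Counting the pairs $(v,y)\in X\times S$ with $vy=v$, and using Lemma~\ref{l:symplectic}, we get $|X|(b-1)\le|S|(n^{1/r}-1)$. So the number of $Q$-orbits on $X$ is
\[
\frac{b|X|}{|Q|}\le\frac b{b-1}\cdot\frac{|S|}{|Q|}\,(n^{1/r}-1).
\]
If $r\ge3$, this is at most $\frac32(n^{1/3}-1)\le n^{1/2}-1$, again by Bernoulli's inequality.

Let then $r=2$. It suffices to show that $|S|/|Q|\le1-1/b$. Fix $y\in S$. If $y'\in S\cap yS$, then $y$, $y'$ and $yy'$ are involutions, so $y'$ lies in the proper subgroup $\Cent_Q(y)$. Hence $2|S|-|Q|\le|S\cap yS|\le|Q|/2$. Thus $|S|/|Q|\le3/4$, which settles the case $b\ge4$.

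Finally let $b=2$, and suppose that $y'\in S\cap yS$. Then $y'\neq y$, so $\Cent_V(y)\cap\Cent_V(y')=0$. By Lemma~\ref{l:symplectic}, $V=\Cent_V(y)\oplus\Cent_V(y')$. Each of the commuting involutions $y,y'$ acts as $-1$ on the fixed space of the other. So $yy'=-1$, which is impossible because $yy'\in S$ and $p$ is odd. Therefore $S\cap yS=\varnothing$ and $|S|/|Q|\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Put $m:=|H:A(H)|$. Choose an element of $H$ of prime order $r$ with eigenvalue $1$, and a Sylow $r$-subgroup $Q$ of $A(H)$ containing it. Let $N:=\Norm_H(Q)$ and $L:=N\cap A(H)$. By the Frattini argument $H=A(H)N$, so $|N:L|=m$. Moreover, $L$ is normal in $N$, and it contains $Q$ and every element of $N$ with eigenvalue $1$.

Let $X$ be a nonempty finite $N$-set whose point stabilizers all lie in $L$. Each $N$-orbit on $X$ splits into exactly $m$ orbits of $L$. Hence $Q$ has at least $m$ orbits on $X$.

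If $N$ is irreducible, take the set $X$ given by Lemma~\ref{l:few_orbits}, applied to $N$ and $Q$. Otherwise $N$ preserves a subspace $0<W<V$; this case is already contained in \cite[Section~3]{BCGR}. An element with eigenvalue $1$ on $W$ or on $V/W$ has eigenvalue $1$ on $V$. So we may take for $X$ the smaller of $W\sm\{0\}$ and $(V/W)\sm\{0\}$. In both cases $m\le n^{1/2}-1$.
\end{proof}

\subsection{Completing the proofs}
Theorem~\ref{t:main} follows from Sections~\ref{sec:main}--\ref{sec:subdegrees}. It remains to deduce the other two statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{t:subgroup}]
If $G$ is imprimitive, or primitive and not affine, the bound is \cite[Theorems~1.4 and~1.5]{BCGR}. So let $G=V\rtimes H$ with $H\le\GL(V)$ irreducible. By \cite[Proposition~3.1]{BCGR}, we have $|G:D(G)|=|H:A(H)|$. If $H=1$, this index is $1\le n^{1/2}-1$. Otherwise $H$ is not semiregular on $V\sm\{0\}$, since $G$ is not Frobenius, and Theorem~\ref{t:linear} applies.
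\end{proof}

\begin{proof}[Proof of Corollary~\ref{t:arithmetic}]
Let $G$ be the monodromy group of $\rho$. Outside a proper closed subset of $Y$, a point of $Y(\FF_{\ell^j})$ has a preimage in $X(\FF_{\ell^j})$ if and only if its Frobenius class in $G$ does not consist of derangements. As the Galois closure is geometrically integral, the Chebotarev density theorem gives
\[
|\rho(X(\FF_{\ell^j}))|=(1-\delta(G))\,\ell^{jd}+O_\rho(\ell^{j(d-1/2)}).
\]
Now apply Theorem~\ref{t:main}.
\end{proof}

\end{document}
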